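\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\MKE}{\mathcal M_{KE}}

\title{K\"ahler-Einstein metrics with random singularities\\ on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
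We choose $N$ independent random points on a Fano manifold $X$ and look for a K\"ahler-Einstein metric with a logarithmic pole at each of them. The poles have a common weight, chosen so that together they absorb a fixed part $m$ of the anticanonical volume. When $m$ exceeds a sharp threshold, which vanishes exactly for K-semistable $X$, we prove that almost surely this metric exists and is unique for large $N$, and that it converges to the smooth solution of a homogenized Monge-Amp\`ere equation.

Sampling from the volume form of a K\"ahler-Einstein metric gives that metric back. Iterating the construction from an arbitrary law recovers the K\"ahler-Einstein metric of a K-stable manifold, and diverges when no such metric exists. This realizes the point process proposed by Trusiani. We also show that every K\"ahler metric in $c_1(X)$ is a limit of K\"ahler-Einstein metrics with point singularities.
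\end{abstract}

{\small\textbf{Keywords:} K\"ahler-Einstein metrics, Fano manifolds, prescribed singularities, random points, homogenization.}

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n\ge2$. Fix a K\"ahler form $\omega\in c_1(X)$, put $V:=\int_X\omega^n$, and let $\mu$ be the smooth probability measure with $\mathrm{Ric}(\mu)=\omega$. Following \cite{Tru22}, a \emph{K\"ahler-Einstein (KE) metric with prescribed singularities} $[\psi]$ is a current $\omega+dd^cu$ such that
\begin{equation}\label{eq:KE}
\MA(u)=e^{-u}\mu,\qquad u-\psi\ \text{is bounded}.
\end{equation}
Here $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $\MA$ is the non-pluripolar Monge-Amp\`ere operator, and $\psi$ is a model type envelope. The envelopes for which \eqref{eq:KE} is solvable form the \emph{K\"ahler-Einstein locus} $\MKE$.

Trusiani asked for a description of this locus and singled out one family of singularities: $N$ points with the same Lelong number. He expected the corresponding metrics to recover the smooth KE metric as $N\to\infty$ when $\Aut(X)$ is discrete, and to diverge when $X$ has no KE metric. He left this point process open \cite[\S5.2]{Tru22}.

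\begin{question}
Do KE metrics with many point singularities exist? If so, what is their limit as the number of points grows?
\end{question}

We answer this for random points. Fix a smooth positive probability volume form $\sigma$, a number $m\in(0,V)$, and rational weights $\delta_N>0$ with
\[
N\delta_N^n\longrightarrow m .
\]
Let $x_1,x_2,\dots$ be independent points with law $\sigma$. Denoting Lelong numbers by $\nu(\cdot,x)$, set
\[
\psi_N:=\sup\{u\in\PSH(X,\omega)\ :\ u\le0,\ \nu(u,x_i)\ge\delta_N\ \text{for } i\le N\}.
\]
Each pole absorbs the mass $\delta_N^n$, so the problem is not a small perturbation of the smooth one. In the limit the poles disappear, but they leave a source term in the equation:
\begin{equation}\label{eq:hom}
(\omega+dd^cu)^n=e^{-u}\mu+m\sigma .
\end{equation}
The possible values of $m$ are governed by the Moser-Trudinger constant
\[
\kappa:=\sup\Big\{t\ge0\ :\ E(u)+t\log\int_Xe^{-u}d\mu\ \text{ is bounded above on }\cE^1_{norm}\Big\},
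\]
where $E$ is the Monge-Amp\`ere energy and $\cE^1_{norm}$ is the set of finite energy potentials with $\sup_Xu=0$. One always has $\kappa>0$, and $\kappa\ge V$ if and only if $X$ is K-semistable (Proposition \ref{prop:kappa}).

\begin{theorem}\label{thmA}
Let $X$ be a Fano manifold and let $m,\sigma,\delta_N$ be as above.
\begin{itemize}
\item[i)] Equation \eqref{eq:hom} has at most one smooth $\omega$-psh solution, and it has one if $V-m<\kappa$.
\item[ii)] Suppose that it has a solution $u_\infty$. Then, almost surely, for all large $N$ equation \eqref{eq:KE} with $\psi=\psi_N$ has exactly one solution $u_N$. It is smooth outside $\{x_1,\dots,x_N\}$, and
\[
u_N\to u_\infty\ \text{ in }L^1,\qquad e^{-u_N}\to e^{-u_\infty}\ \text{ in }L^p\ \text{ for every }p<\infty .
\]
\item[iii)] If $V-m>\kappa$, then almost surely $\psi_N\notin\MKE$ for all large $N$.
\end{itemize}
\end{theorem}

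No assumption is made on $\Aut(X)$, and $X$ may be K-unstable. Different choices of $\sigma$ give the following consequences.

\begin{corollary}\label{corB}
Let $X$ be a Fano manifold.
\begin{itemize}
\item[i)] $X$ is K-semistable if and only if, for every $m\in(0,V)$, almost surely $\psi_N\in\MKE$ for all large $N$.
\item[ii)] If $\omega_{KE}$ is a KE metric and $\sigma=\omega_{KE}^n/V$, then for every $m\in(0,V)$ the $[\psi_N]$-KE metrics almost surely converge weakly to $\omega_{KE}$.
\item[iii)] Every K\"ahler form in $c_1(X)$ is the almost sure weak limit of the $[\psi_N]$-KE metrics for a suitable pair $(m,\sigma)$. Hence KE metrics with finitely many poles are weakly dense among the closed positive currents in $c_1(X)$.
\end{itemize}
\end{corollary}

Part iii) shows that Trusiani's expectation depends on how the points are distributed, and part ii) uses a law that is not known in advance. The process can, however, find this law by itself. Assume $V-m<\kappa$ and start from any $\sigma_0$. Given $\sigma_j$, let $u^{(j)}$ be the limit in Theorem \ref{thmA} for points with law $\sigma_j$, and let
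\[
\sigma_{j+1}:=\frac{e^{-u^{(j)}}\mu}{V-m}
\]
be the limit of the normalized volume forms of the random KE metrics.

\begin{theorem}\label{thmC}
If $X$ has a KE metric and $\Aut(X)$ is discrete, then $\omega+dd^cu^{(j)}$ converges weakly to this metric, for every $\sigma_0$ and every $m\in(0,V)$. If $X$ has no KE metric, then $E(u^{(j)}-\sup_Xu^{(j)})\to-\infty$.
\end{theorem}

These results rest on a law of large numbers for the relative energies $E_{\psi_N}$. It holds on any polarized manifold $(X,L)$, with $\omega\in c_1(L)$ and $\mu$ any smooth volume form. Put
\[
\cF(u):=E(u)-m\int_Xu\,d\sigma .
\]
Let $\cP_N$ be the set of $\omega$-psh functions with Lelong number at least $\delta_N$ at $x_1,\dots,x_N$, and let $P_Nf:=\sup\{u\in\cP_N: u\le f\}$.

\begin{theorem}\label{thmD}
Almost surely there are constants $b_N$ such that the functionals $\cE_N:=E_{\psi_N}-b_N$ have the following properties.
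\begin{itemize}
\item[i)] If $u_N\in\cP_N$ converges to $u$ in $L^1$ along a subsequence, then $\limsup\cE_N(u_N)\le\cF(u)$ along it.
\item[ii)] If $u\in\PSH(X,\omega)$ is continuous and $\MA(u)\ge m\sigma+c\mu$ for some $c>0$, then $P_Nu\to u$ in $L^1$ and $\cE_N(P_Nu)\to\cF(u)$.
\end{itemize}
\end{theorem}

The main point is i), which excludes potentials of unexpectedly high energy with the given poles. We add the poles one at a time and measure the cost of each by a determinant of jets. This cost is bounded below by the value, at the new point, of an envelope that depends only on the earlier points. The total cost is then controlled by a martingale. Theorem \ref{thmA} follows by minimizing the relative Ding functionals in a fixed neighborhood of $u_\infty$, so no coercivity estimate uniform in $N$ is needed.

\subsection{About the assumptions}
The weights are rational only so that we can work with holomorphic sections. We do not decide whether \eqref{eq:hom} is solvable when $V-m=\kappa$. The metrics converge as currents, and we prove nothing about Gromov-Hausdorff convergence or rates. We describe only the part of $\MKE$ made of typical point singularities. The whole locus can be smaller than conjectured in \cite{Tru22}; see Remark \ref{rem:conj}.

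\subsection{Related works}
For a fixed singularity type we use the variational theory of \cite{Tru22}. Existence criteria in terms of stability thresholds were proved in \cite{DZ24,Tru24}, and stability under variation of the singularities is studied in \cite{Tru23,PSWZ26}. In our setting a fixed amount of mass is missing at every finite stage and returns in the limit. Comparing Ding functionals through the total mass, as we do for Theorem \ref{thmA}.iii), is an idea of \cite{Tru22,Tru23}.

Green functions with poles on compact manifolds appear in \cite{CG09}, and \cite{MRST12} shows that their limits depend delicately on the positions of the poles. The asymptotic optimality of Seshadri constants at many general points, which we reprove in the form needed, is due to K\"uchle \cite{Kuc96}. The description of energies by determinants comes from \cite{BB10}, and estimating them by leading Taylor coefficients from \cite{WN14}.

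Berman \cite{Ber17} proposed a different probabilistic approach to KE metrics, in which the points interact and the metric is read from their empirical measure. The term $m\sigma$ is analogous to the ``strange term'' of \cite{CM82}. The iteration in Theorem \ref{thmC} is a variant of the Ricci iteration \cite{Rub08}, and its analysis is modeled on \cite{BBEGZ19}.

\subsection{Structure of the paper}
Section \ref{sec:prel} collects known results. Section \ref{sec:energy} proves Theorem \ref{thmD}. Section \ref{sec:KE} studies equation \eqref{eq:hom} and proves Theorem \ref{thmA}. Section \ref{sec:rec} contains the proofs of Corollary \ref{corB} and Theorem \ref{thmC}.

\section{Preliminaries}\label{sec:prel}

Until Section \ref{sec:KE}, $L$ is any ample line bundle with a smooth metric of curvature $\omega>0$. Lelong numbers are normalized by $\nu(\log|z|^2,0)=1$. We write $\|f\|$ for the supremum norm and $Pf$ for the largest $\omega$-psh function below $f$.

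\subsection{Energy and integrability}
We refer to \cite{GZ17} for the following facts. The energy $E$ is nondecreasing, upper semicontinuous for the $L^1$-topology, and continuous along decreasing sequences. It satisfies $E(0)=0$, $E(u+c)=E(u)+Vc$ and
\begin{equation}\label{eq:conc}
E(u')\le E(u)+\int_X(u'-u)\MA(u)\qquad\text{for }u,u'\in\cE^1:=\{E>-\infty\}.
\end{equation}
The sets $\{\sup_Xu=0,\ E(u)\ge-C\}$ are compact, and functions in $\cE^1$ have zero Lelong numbers. The Lelong number $\nu(u,x)$ is upper semicontinuous in the pair $(u,x)$.

\begin{lem}[\cite{Zer01}]\label{lem:skoda}
Let $\cK\subset\PSH(X,\omega)$ be compact, with $\sup_{\cK\times X}\nu<1/p$. Then $\int_Xe^{-pu}d\mu$ is bounded on $\cK$. Consequently $u\mapsto e^{-u}$ is continuous from $\cK$ to $L^q$ for $1\le q<p$.
\end{lem}

The next lemma is the usual derivation of the Euler-Lagrange equation, stated for local minimizers.

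\begin{lem}\label{lem:EL}
Let $(Y,\eta)$ be a compact K\"ahler manifold and $v\in\cE^1(Y,\eta)$. Let $\Lambda$ be a nondecreasing functional on the functions at bounded distance from $v$, and let $\rho$ be a measure with $\frac{d}{dt}\Lambda(v+tf)|_{t=0}=\int f\,d\rho$ for all continuous $f$. If $v$ minimizes $\Lambda-E_\eta$ among the $\eta$-psh functions $v'$ with $v-\epsilon\le v'\le v+\epsilon$, for some $\epsilon>0$, then $\MA_\eta(v)=\rho$.
\end{lem}

\begin{proof}
The envelope $v_t:=P_\eta(v+tf)$ satisfies $v-|t|\|f\|\le v_t\le v+tf$. Hence $t\mapsto\Lambda(v+tf)-E_\eta(v_t)$ has a local minimum at $0$. By \cite[Lemma 4.2]{BBGZ13}, the derivative of $E_\eta(v_t)$ at $0$ is $\int f\,\MA_\eta(v)$.
\end{proof}

We also use the following standard form of the Ohsawa-Takegoshi theorem; see \cite{Dem12}.

\begin{thm}\label{thm:OT}
There are constants $k_0\in\mathbb N$ and $C>0$ with the following property. For every $w\in\PSH(X,\omega)$, every point $x$ with $w(x)>-\infty$ and every $l\ge1$, some $s\in H^0(X,(l+k_0)L)$ satisfies
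\[
|s(x)|^2=e^{lw(x)},\qquad\int_X|s|^2e^{-lw}d\mu\le C .
\]
\end{thm}

\subsection{Case of point singularities}
For a finite set $Z$ and $\delta>0$ put
\[
\cP(Z,\delta):=\{u\in\PSH(X,\omega)\ :\ \nu(u,x)\ge\delta\ \text{ for all }x\in Z\}.
\]
This set is closed. It is nonempty if $|Z|\delta^n<V$, because a dimension count gives, for large $k$, a nonzero section of $kL$ vanishing to order at least $k\delta$ on $Z$. In that case every continuous $f$ has a largest minorant $P_{Z,\delta}f$ in $\cP(Z,\delta)$, and
\begin{equation}\label{eq:sup}
\min f\le\sup_XP_{Z,\delta}f\le\max f .
\end{equation}
By compactness, Hartogs' lemma and semicontinuity of Lelong numbers, $(P_{Z,\delta}f)(x)$ is upper semicontinuous as a function of $x$ and of the points of $Z$. In particular it is measurable.

Let $\pi:Y\to X$ be the blow-up of $Z$, with exceptional divisor $\mathbb E$. We call $(Z,\delta)$ \emph{admissible} if $\delta$ is rational and $\pi^*L-\delta\mathbb E$ is ample. Then $\pi^*(\omega+dd^c\varphi)=\eta+\delta[\mathbb E]$ for a K\"ahler form $\eta$ and some $\varphi\in\cP(Z,\delta)$. The map $u\mapsto(u-\varphi)\circ\pi$ identifies $\cP(Z,\delta)$ with $\PSH(Y,\eta)$.

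The function $\psi:=P_{Z,\delta}0$ is a model type envelope with analytic singularity type and total mass $V_\psi=V-|Z|\delta^n$. The relative energy $E_\psi$ corresponds to $E_\eta$ up to a constant, fixed by $E_\psi(\psi)=0$; see \cite[\S2.2, \S5.2]{Tru22}. We allow $E_\psi$ to take the value $-\infty$.

Let $H_k:=H^0(X,kL)$, and let $H_k(Z)$ be the subspace of sections vanishing to order at least $k\delta$ on $Z$. We only consider $k$ with $k\delta\in\mathbb N$. For continuous $f$ put $\|s\|_f^2:=\int_X|s|^2e^{-kf}d\mu$. For a subspace $W\subset H_k$, let $\mathcal L(W,f)$ be minus the logarithm of the determinant of $\|\cdot\|_f^2$ with respect to $\|\cdot\|_0^2$ on $W$.

\begin{lem}\label{lem:BB}
If $(Z,\delta)$ is admissible, then as $k\to\infty$ through sufficiently divisible integers,
\[
\frac{n!}{k^{n+1}}\mathcal L(H_k,f)\to E(Pf),\qquad\frac{n!}{k^{n+1}}\mathcal L(H_k(Z),f)\to E_\psi(P_{Z,\delta}f).
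\]
\end{lem}

\begin{proof}
By the submean inequality, $\|s\|_f^2$ and $\sup_X|s|^2e^{-kf}$ agree up to a factor $e^{o(k)}$. So we may use volumes of unit balls for the supremum norms instead of determinants. The first limit is then \cite[Theorem A]{BB10}.

For the second, identify $H_k(Z)$ with $H^0(Y,k(\pi^*L-\delta\mathbb E))$. The weight $f$ becomes $g:=(f-\varphi)\circ\pi$. The $\eta$-psh functions below $g$ are uniformly bounded above, say by $M$. Replacing $g$ by the continuous function $\min(g,M)$ therefore changes neither its envelope nor the unit balls. The same theorem now applies on $Y$, to the weights coming from $f$ and from $0$.
\end{proof}

Finally, when $L=-K_X$ we use the following results of \cite[\S4, \S5]{Tru22}.

\begin{thm}[\cite{Tru22}]\label{thm:Tru}
Let $(Z,\delta)$ be admissible, with $\delta<n$, and let $\psi=P_{Z,\delta}0$.
\begin{itemize}
\item[i)] If $u\in\cP(Z,\delta)$ has $E_\psi(u)>-\infty$ and $\MA(u)=e^{-u}\mu$, then $u-\psi$ is bounded, $u$ is smooth outside $Z$, and $u$ minimizes $D_\psi:=-E_\psi-V_\psi\log\int_Xe^{-(\cdot)}d\mu$.
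\item[ii)] Two $[\psi]$-KE metrics differ by an automorphism preserving the singularity type of $\psi$.
\item[iii)] If $u\le0$ is smooth and $\omega$-psh, then $E_\psi(P_{Z,\delta}u)\ge E(u)$.
\end{itemize}
\end{thm}

Part iii) is the fact that projection onto a singularity type contracts the distance $d$, applied to the pair $(u,0)$.

\section{The energy of many poles}\label{sec:energy}

Fix $a$ such that $aL$ is very ample. By compactness there are constants $C_0>1$ and $0<r_0<1/2$ such that at every $x\in X$ we can choose the following data:
\begin{itemize}
\item sections $t_0,\dots,t_n\in H^0(X,aL)$ with $|t_j|\le1$ on $X$ and $|t_0(x)|\ge1/C_0$, such that the functions $z_j=t_j/t_0$ are $C_0$-bi-Lipschitz coordinates, centered at $x$, onto the polydisc of radius $r_0$;
\item a holomorphic frame $e$ of $L$ on this polydisc with $\big|\log|e|^2\big|\le C_0|z|$.
\end{itemize}
Throughout this section $\delta$ is rational, $\delta\le\min(r_0,1/(3a))$, and
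\[
\delta':=(1+2a\delta)\delta .
\]
Note that $\delta<(1-a\delta)\delta'$.

\subsection{Adding one pole}

\begin{lem}\label{lem:peak}
Let $\tau>0$ be rational with $\tau<(1-a\tau)\delta'$. Let $Z'$ be a finite set and $f$ a continuous function. Suppose that $w\in\cP(Z',\delta')$, $w\le f$ and $w(x)>-\infty$. For large $k$ with $k\tau\in\mathbb N$, put $l:=k-ak\tau-k_0$. Then there is $s\in H^0(X,(k-ak\tau)L)$ vanishing to order at least $k\tau$ on $Z'$, with
\[
|s(x)|^2=e^{lw(x)},\qquad\int_X|s|^2e^{-lf}d\mu\le C .
\]
\end{lem}

\begin{proof}
Take the section given by Theorem \ref{thm:OT}. Near a point of $Z'$ the function $|s|^2|z|^{-2l\delta'}$ is integrable. So $s$ vanishes there to order greater than $l\delta'-n$, which exceeds $k\tau$ for large $k$.
\end{proof}

\begin{defn}
Let $Z=\{x_1,\dots,x_N\}$ consist of distinct points. The pair $(Z,\delta)$ is \emph{separated} if for every $i$ some function in $\cP(Z\setminus\{x_i\},\delta')$ is finite at $x_i$.
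\end{defn}

\begin{lem}\label{lem:sep}
A separated pair is admissible. If $N\delta'^n<V$, then $(Z,\delta)$ is separated for almost every $(x_1,\dots,x_N)\in X^N$.
\end{lem}

\begin{proof}
Choose a rational $\tau>\delta$ with $\tau<(1-a\tau)\delta'$. Let $\Gamma\subset X$ be an irreducible curve through some $x_i$. Take $s$ from Lemma \ref{lem:peak}, with $Z'=Z\setminus\{x_i\}$ and $x=x_i$. Take $t\in H^0(X,aL)$ vanishing at $x_i$ but not identically on $\Gamma$. The section $s\,t^{k\tau}$ of $kL$ does not vanish identically on $\Gamma$, and it has order at least $k\tau$ at every point of $Z$. Thus
\[
L\cdot\Gamma\ge\tau\sum_j\mathrm{mult}_{x_j}\Gamma ,
\]
and $\pi^*L-\tau\mathbb E$ is nef. Since $\pi^*L-\epsilon\mathbb E$ is ample for small $\epsilon>0$, so is $\pi^*L-\delta\mathbb E$.

For the second assertion, fix all the points except $x_i$. The function $P_{Z\setminus\{x_i\},\delta'}0$ is $\omega$-psh, hence finite almost everywhere. Fubini's theorem concludes.
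\end{proof}

The next estimate is deterministic. We write $o_f$ for the modulus of continuity of $f$.

\begin{prop}\label{prop:key}
Let $(Z,\delta)$ be separated and $\psi=P_{Z,\delta}0$. There is $b\in\mathbb R$ with the following property. For every continuous $f$, put
\[
R(f):=E(Pf)-E_\psi(P_{Z,\delta}f)+b,\qquad w_i:=P_{\{x_1,\dots,x_{i-1}\},\delta'}f .
\]
Then
\begin{align}
R(f)&\le\delta^n\sum_{i=1}^Nf(x_i)+N\delta^n\big(o_f(C\delta)+C\delta|\log\delta|\big),\label{eq:up}\\
R(f)&\ge\delta^n\sum_{i=1}^Nw_i(x_i)-CN\delta^{n+1}(1+\|f\|),\label{eq:low}
\end{align}
where $C$ does not depend on $Z$, $\delta$ or $f$.
\end{prop}

\begin{proof}
\textbf{Step 1: determinants of jets.}
Let $H_k^i\subset H_k$ be the sections vanishing to order at least $k\delta$ at $x_1,\dots,x_i$. Using the data chosen at $x_i$, write $s=\sum c_\alpha z^\alpha e^k$ and define
\[
j_i:H_k^{i-1}\to\mathbb C^{d_k},\qquad j_i(s):=(c_\alpha)_{|\alpha|<k\delta}.
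\]
Here $d_k\sim(k\delta)^n/n!$, and the kernel of $j_i$ is $H_k^i$. For large divisible $k$, Serre vanishing on $Y$ shows that $H_k$ surjects onto the jets of order less than $k\delta$ along $Z$. So every $j_i$ is surjective. Put
\[
\Delta_{i,k}(f):=\log\det(j_ij_i^*),
\]
where the adjoint is taken for $\|\cdot\|_f$ and the Euclidean norm. This is minus the logarithm of the determinant of the quotient Hermitian form on $\mathbb C^{d_k}$. Determinants are multiplicative in exact sequences, so
\begin{equation}\label{eq:add}
\mathcal L(H_k,f)-\mathcal L(H_k(Z),f)=\sum_{i=1}^N\big(\Delta_{i,k}(f)-\Delta_{i,k}(0)\big).
\end{equation}

\textbf{Step 2: upper bound.}
Parseval's identity on the polydisc $B$ of radius $\delta$ around $x_i$ gives
\[
|j_i(s)|^2\le C(k+1)^n\delta^{-2k\delta-2n}\,e^{k(C\delta+\sup_Bf)}\,\|s\|_f^2 .
\]
This bounds every eigenvalue of $j_ij_i^*$. Hence
\begin{equation}\label{eq:upi}
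\limsup_{k\to\infty}\frac{n!}{k^{n+1}}\Delta_{i,k}(f)\le\delta^n\big(f(x_i)+o_f(C\delta)+C\delta|\log\delta|\big).
\end{equation}

\textbf{Step 3: lower bound.}
Since $(Z,\delta)$ is separated, $w_i(x_i)>-\infty$. Let $s$ be given by Lemma \ref{lem:peak} with $\tau=\delta$, $Z'=\{x_1,\dots,x_{i-1}\}$, $w=w_i$ and $x=x_i$. For $|\alpha|<k\delta$ set
\[
s_\alpha:=s\,t_0^{k\delta-|\alpha|}t_1^{\alpha_1}\cdots t_n^{\alpha_n}\in H_k^{i-1}.
\]
Since $|t_j|\le1$, we have $\|s_\alpha\|_f^2\le Ce^{(ak\delta+k_0)\|f\|}$.

Near $x_i$ we have $s_\alpha=z^\alpha s\,t_0^{k\delta}$. So the matrix with columns $j_i(s_\alpha)$ is triangular when the multi-indices are ordered by degree. Its diagonal entries have squared modulus
\[
e^{lw_i(x_i)}|t_0(x_i)|^{2k\delta}\ge e^{lw_i(x_i)}C_0^{-2k\delta}.
\]
Restricting $j_i$ to the span of the $s_\alpha$ can only decrease $j_ij_i^*$. Hadamard's inequality for their Gram determinant then yields
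\[
\det(j_ij_i^*)\ge\prod_\alpha\frac{e^{lw_i(x_i)}C_0^{-2k\delta}}{\|s_\alpha\|_f^2}.
\]
As $l/k\to1-a\delta$ and $w_i\le\|f\|$, we obtain
\begin{equation}\label{eq:lowi}
\liminf_{k\to\infty}\frac{n!}{k^{n+1}}\Delta_{i,k}(f)\ge\delta^n\big(w_i(x_i)-2a\delta\|f\|-2\delta\log C_0\big).
\end{equation}

\textbf{Step 4: conclusion.}
By \eqref{eq:upi} and \eqref{eq:lowi} for $f=0$, the sequence $\frac{n!}{k^{n+1}}\sum_i\Delta_{i,k}(0)$ is bounded. Let $b$ be its limit along a subsequence. By \eqref{eq:add} and Lemma \ref{lem:BB}, along this subsequence
\[
\frac{n!}{k^{n+1}}\sum_i\Delta_{i,k}(f)\to R(f)\qquad\text{for every }f.
\]
Summing \eqref{eq:upi} and \eqref{eq:lowi} over $i$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

Put $Z_N:=\{x_1,\dots,x_N\}$. Since $N\delta_N'^n\to m<V$, Lemma \ref{lem:sep} shows that almost surely $(Z_N,\delta_N)$ is separated for all large $N$. Let $b_N$ and $R_N$ be given by Proposition \ref{prop:key}. With $\cE_N=E_{\psi_N}-b_N$ we have
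\begin{equation}\label{eq:ER}
\cE_N(P_Nf)=E(Pf)-R_N(f).
\end{equation}

\textbf{Step 1: two limits.}
We claim that, almost surely, every continuous $f$ satisfies
\begin{gather}
\limsup_{N\to\infty}R_N(f)\le m\int_Xf\,d\sigma,\label{eq:U}\\
\liminf_{N\to\infty}\Big(R_N(f)-m\int_XP_Nf\,d\sigma\Big)\ge0 .\label{eq:L}
\end{gather}
All the terms are Lipschitz in $f$ for the supremum norm, uniformly in $N$. Since $C^0(X)$ is separable, it is enough to treat one $f$. Inequality \eqref{eq:U} follows from \eqref{eq:up} and the strong law of large numbers.

For \eqref{eq:L}, fix $N$ and consider the envelopes $w_i$ of Proposition \ref{prop:key}. The function $w_i$ depends only on $x_1,\dots,x_{i-1}$, so the variables
\[
\xi_i:=w_i(x_i)-\int_Xw_i\,d\sigma,\qquad 1\le i\le N,
\]
are martingale differences. By \eqref{eq:sup}, the $w_i$ lie in a fixed compact subset of $\PSH(X,\omega)$, and hence are bounded in $L^4(\sigma)$. Burkholder's inequality bounds the fourth moment of $\sum_i\xi_i$ by $CN^2$. The Borel-Cantelli lemma then gives
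\begin{equation}\label{eq:mart}
\frac1N\sum_{i=1}^N\xi_i\to0\qquad\text{almost surely}.
\end{equation}

It remains to compare $w_i$ with $P_Nf$. The former has fewer poles, but of the slightly larger weight $\delta_N'$. Fix $\theta>0$ with $(1+\theta)^nm<V$. For large $N$ there is $g\in\cP(Z_N,(1+\theta)\delta_N)$ with $\sup_Xg=0$. Put $\epsilon_N:=2a\delta_N/\theta$, which tends to $0$. The function
\[
(1-\epsilon_N)P_Nf+\epsilon_N(g+\min f)
\]
is $\omega$-psh, lies below $f$, and has Lelong number at least $(1+\epsilon_N\theta)\delta_N=\delta_N'$ on $Z_N$. It is therefore below every $w_i$. As $\int_Xg\,d\sigma\ge-C$, we get
\[
\int_Xw_i\,d\sigma\ge\int_XP_Nf\,d\sigma-\epsilon_N(2\|f\|+C)\qquad\text{for all }i\le N .
\]
The integrals $\int_XP_Nf\,d\sigma$ are bounded by \eqref{eq:sup}. So this inequality, \eqref{eq:low} and \eqref{eq:mart} prove \eqref{eq:L}.

\textbf{Step 2: proof of i).}
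Let $u_N\to u$, and let $f>u$ be smooth and $\omega$-psh. By Hartogs' lemma, $u_N\le f$ for large $N$, and so $u_N\le P_Nf$. By \eqref{eq:ER} and \eqref{eq:L},
\[
\cE_N(u_N)\le E(f)-R_N(f)\le E(f)-m\int_Xu_N\,d\sigma+o(1).
\]
Thus $\limsup\cE_N(u_N)\le E(f)-m\int_Xu\,d\sigma$. Now let $f$ decrease to $u$.

\textbf{Step 3: proof of ii).}
By \eqref{eq:ER} and \eqref{eq:U}, $\liminf\cE_N(P_Nu)\ge\cF(u)$. The sequence $P_Nu$ is relatively compact by \eqref{eq:sup}. Any limit point $u'$ satisfies $u'\le u$ and, by i), $\cF(u')\ge\cF(u)$. In particular $u'\in\cE^1$, and \eqref{eq:conc} gives
\[
0\le\cF(u')-\cF(u)\le\int_X(u'-u)\big(\MA(u)-m\sigma\big)\le c\int_X(u'-u)\,d\mu .
\]
Hence $u'=u$. So $P_Nu\to u$, and i) gives the convergence of the energies. \qed

\section{KE metrics with random singularities}\label{sec:KE}

From now on $L=-K_X$ and $\mathrm{Ric}(\mu)=\omega$.

\subsection{The homogenized equation}
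On $\cE^1$ consider the translation invariant functional
\[
D_{m,\sigma}(u):=-E(u)+m\int_Xu\,d\sigma-(V-m)\log\int_Xe^{-u}d\mu .
\]
For $m=0$ it is the usual Ding functional $D$.

\begin{prop}\label{prop:limit}
Let $m\in(0,V)$.
\begin{itemize}
\item[i)] Every minimizer of $D_{m,\sigma}$ is smooth and, after adding a constant, solves \eqref{eq:hom}.
\item[ii)] If $V-m<\kappa$, then a minimizer exists.
\item[iii)] A smooth $\omega$-psh solution of \eqref{eq:hom} minimizes $D_{m,\sigma}$, and it is the only minimizer up to constants.
\end{itemize}
\end{prop}

\begin{proof}
i) The functional $D_{m,\sigma}+E$ is nondecreasing, so Lemma \ref{lem:EL} gives \eqref{eq:hom} once $u$ is normalized by $\int_Xe^{-u}d\mu=V-m$. The right-hand side has $L^2$ density by Lemma \ref{lem:skoda}. So $u$ is bounded by Ko\l odziej's theorem \cite{GZ17}, and smooth by \cite{ST11}.

ii) Choose $t$ with $V-m<t<\kappa$. The term $\int_Xu\,d\sigma$ is bounded on $\cE^1_{norm}$, so there
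\[
D_{m,\sigma}(u)\ge-\Big(1-\frac{V-m}{t}\Big)E(u)-C .
\]
A minimizing sequence therefore stays in a compact set of bounded energy. On such a set $D_{m,\sigma}$ is lower semicontinuous by Lemma \ref{lem:skoda}.

iii) Let $u_0$ be a smooth solution, $u_1$ a smooth $\omega$-psh function, and $u_t$ the weak geodesic joining them. The path $u_t$ is convex and uniformly Lipschitz in $t$, and $E(u_t)$ is affine. The function $-\log\int_Xe^{-u_t}d\mu$ is convex by \cite{Bern15}. Hence $D_{m,\sigma}(u_t)$ is convex. By \eqref{eq:conc}, its right derivative at $0$ is at least
\[
\int_X\dot u_0\,\big(-\MA(u_0)+m\sigma+e^{-u_0}\mu\big)=0 .
\]
So $D_{m,\sigma}(u_1)\ge D_{m,\sigma}(u_0)$. By monotone approximation this holds for all $u_1\in\cE^1$.

If $u_1$ is another minimizer, it is smooth by i), and both convex terms of $D_{m,\sigma}(u_t)$ are affine. Since $\sigma$ is positive and $\int_Xu_t\,d\sigma$ is affine, $u_t=(1-t)u_0+tu_1$ almost everywhere. The affineness of $\log\int_Xe^{-u_t}d\mu$ is then the equality case of H\"older's inequality. Hence $u_1-u_0$ is constant.
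\end{proof}

\begin{prop}\label{prop:kappa}
One has $\kappa>0$, and $\kappa\ge V$ if and only if $X$ is K-semistable. If $(Z,\delta)$ is admissible and $\psi=P_{Z,\delta}0$ lies in $\MKE$, then $V_\psi\le\kappa$.
\end{prop}

\begin{proof}
A large constant solves \eqref{eq:hom} for a suitable pair $(m,\sigma)$. The corresponding $D_{m,\sigma}$ is bounded below by Proposition \ref{prop:limit}, so $\kappa\ge V-m>0$.

If $X$ is K-semistable, then $D$ is bounded below \cite{Li17}, so $\kappa\ge V$. Conversely, if $\kappa\ge V$, then for every $\epsilon>0$ we have $D\ge\epsilon E-C_\epsilon$ on $\cE^1_{norm}$. The slope of $D$ along every test configuration is then nonnegative, and $X$ is K-semistable by \cite{Ber16}.

Finally let $\psi\in\MKE$. Then $e^{-\psi}$ is integrable, so $\delta<n$. For smooth $u\in\cE^1_{norm}$ put $w:=P_{Z,\delta}u\le u$. By Theorem \ref{thm:Tru},
\[
V_\psi\log\int_Xe^{-u}d\mu\le V_\psi\log\int_Xe^{-w}d\mu\le-E_\psi(w)+C\le-E(u)+C .
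\]
By monotone approximation this extends to $\cE^1_{norm}$, so $V_\psi\le\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Part i) follows from Proposition \ref{prop:limit}, because integrating \eqref{eq:hom} fixes the additive constant. Part iii) follows from Lemma \ref{lem:sep} and Proposition \ref{prop:kappa}, because $V_N:=V_{\psi_N}=V-N\delta_N^n$ tends to $V-m$.

We prove ii) on the almost sure event of Theorem \ref{thmD}. Write $\bar u:=u-\sup_Xu$, and put
\[
D_N(u):=-\cE_N(u)-V_N\log\int_Xe^{-u}d\mu,\qquad u\in\cP_N .
\]

\textbf{Step 1: a fixed neighborhood.}
For $r>0$ consider the compact set
\[
\cK:=\{u\in\PSH(X,\omega)\ :\ \sup_Xu=0,\ \|u-\bar u_\infty\|_{L^1(\mu)}\le r\}.
\]
Since $u_\infty$ is smooth, semicontinuity of Lelong numbers lets us fix $r$ so small that all of them are at most $1/4$ on $\cK$. By Lemma \ref{lem:skoda}, $\log\int_Xe^{-u}d\mu$ is continuous and bounded on $\cK$. So $D_N$ is lower semicontinuous on the compact set $\cK\cap\cP_N$.

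\textbf{Step 2: convergence of the constrained minimizers.}
We have $\MA(u_\infty)-m\sigma=e^{-u_\infty}\mu\ge c\mu$, so Theorem \ref{thmD}.ii) applies to $u_\infty$. Thus $q_N:=\overline{P_Nu_\infty}$ lies in $\cK\cap\cP_N$ for large $N$, and
\[
D_N(q_N)\to D_{m,\sigma}(u_\infty).
\]
Let $v_N$ minimize $D_N$ on $\cK\cap\cP_N$, and let $v$ be a limit point of $(v_N)$. By Theorem \ref{thmD}.i), $v$ has finite energy and
\[
D_{m,\sigma}(v)\le\limsup D_N(v_N)\le\lim D_N(q_N)=D_{m,\sigma}(u_\infty).
\]
Proposition \ref{prop:limit}.iii) gives $v=\bar u_\infty$. Hence $v_N\to\bar u_\infty$.

\textbf{Step 3: the equation.}
For large $N$ we have $\|v_N-\bar u_\infty\|_{L^1(\mu)}<r/2$. If $v'\in\cP_N$ is uniformly close to $v_N$, then $\bar v'\in\cK$. By translation invariance, $D_N(v')\ge D_N(v_N)$. Lemma \ref{lem:EL}, applied on the blow-up of $Z_N$, gives
\[
\MA(v_N)=V_N\,\frac{e^{-v_N}\mu}{\int_Xe^{-v_N}d\mu}.
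\]
So $u_N:=v_N+\log\big(V_N^{-1}\int_Xe^{-v_N}d\mu\big)$ satisfies $\MA(u_N)=e^{-u_N}\mu$ and has finite relative energy. By Theorem \ref{thm:Tru}.i), it solves \eqref{eq:KE} and is smooth outside $Z_N$.

Since $\int_Xe^{-u_\infty}d\mu=V-m$, we get $u_N\to u_\infty$ in $L^1$. The Lelong numbers of $u_N$ then tend to $0$ uniformly. Lemma \ref{lem:skoda} gives $e^{-u_N}\to e^{-u_\infty}$ in every $L^p$.

\textbf{Step 4: uniqueness.}
By Theorem \ref{thm:Tru}.ii), it suffices to show that almost surely, for large $N$, no automorphism $F\ne\mathrm{Id}$ permutes $Z_N$. Fix $F\ne\mathrm{Id}$ and a permutation of $\{1,\dots,N\}$ with $p$ fixed indices. The configurations on which $F$ induces this permutation form a set of dimension at most
\[
(n-1)p+n(N-p)/2\le(n-1)N .
\]
The group $\Aut(X)$ is algebraic. Letting $F$ vary, we obtain a constructible subset of $X^N$ of dimension less than $nN$ as soon as $N>\dim\Aut(X)$. It has measure zero. \qed

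\section{Recovering smooth metrics}\label{sec:rec}

\begin{proof}[Proof of Corollary \ref{corB}]
i) If $X$ is K-semistable, then $V-m<\kappa$ for every $m>0$, and Theorem \ref{thmA} applies. Otherwise $\kappa<V$, and Theorem \ref{thmA}.iii) applies for small $m$.

ii) Write $\omega_{KE}=\omega+dd^cu$ with $u$ normalized by $\int_Xe^{-u}d\mu=V-m$. Then $e^{-u}\mu=(V-m)\sigma$ and $\omega_{KE}^n=V\sigma$, so $u$ solves \eqref{eq:hom}.

iii) Let $\omega+dd^cu$ be a K\"ahler form. After adding a large constant to $u$, the form $(\omega+dd^cu)^n-e^{-u}\mu$ is smooth and positive. Write it as $m\sigma$. Then $u$ solves \eqref{eq:hom}, and Theorem \ref{thmA}.ii) applies. The last assertion follows because K\"ahler forms are weakly dense among the closed positive currents of a K\"ahler class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $H(\cdot\,|\,\cdot)$ denote relative entropy, and put $\sigma_u:=e^{-u}\mu/\int_Xe^{-u}d\mu$. Expanding the definitions gives
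\[
D_{m,\sigma}(u)+mH(\sigma|\mu)=D(u)+mH(\sigma|\sigma_u).
\]
Now $\sigma_j=\sigma_{u^{(j-1)}}$ for $j\ge1$, and $u^{(j)}$ minimizes $D_{m,\sigma_j}$. Comparing $u^{(j)}$ with $u^{(j-1)}$, we find
\begin{equation}\label{eq:mono}
D(u^{(j)})+mH(\sigma_j|\sigma_{j+1})\le D(u^{(j-1)}).
\end{equation}

Suppose that the normalized potentials $\bar u^{(j)}$ have bounded energy along a subsequence. Passing to a further subsequence, they converge to some $u\in\cE^1$. By Lemma \ref{lem:skoda}, $D$ is bounded below along this subsequence, and $\sigma_{j+1}\to\sigma_u$ in total variation along it. The decreasing sequence $D(u^{(j)})$ therefore converges. By \eqref{eq:mono} and Pinsker's inequality, $\sigma_j-\sigma_{j+1}\to0$ in total variation. Thus, along the subsequence,
\[
\MA(u^{(j)})=m\sigma_j+(V-m)\sigma_{j+1}\longrightarrow V\sigma_u
\]
in total variation. Lower bounds for Monge-Amp\`ere measures whose densities converge in $L^1$ pass to $L^1$ limits of the potentials \cite[Corollary 2.21]{BEGZ10}. So $\MA(u)\ge V\sigma_u$, with equality because the total masses agree. Hence $\omega+dd^cu$ is a KE metric, smooth by the regularity results used in Proposition \ref{prop:limit}.i).

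If $X$ has no KE metric, no such subsequence exists, which is the second assertion. If $X$ has one and $\Aut(X)$ is discrete, then this metric is unique and $D$ is coercive; this is the case $\psi=0$ of the results in \cite[\S4.4]{Tru22}. In particular $\kappa\ge V$, so the iteration is defined for every $m$. By \eqref{eq:mono} the whole sequence has bounded energy, and each of its limit points is the KE metric.
\end{proof}

\begin{rem}\label{rem:conj}
It is conjectured in \cite{Tru22} that, on a KE Fano manifold with discrete automorphism group, every klt model type envelope of positive mass lies in $\MKE$. Corollary \ref{corB}.i) is a version of this for typical point singularities. The conjecture itself fails.

Indeed, suppose that an effective $\mathbb Q$-divisor $\Delta\sim_{\mathbb Q}-K_X$ has log canonical threshold $t_0<1$, computed by a divisor $G$ over $X$. Every smooth cubic surface has such a $\Delta$ \cite{Che08}. A KE metric with singularities $t\Delta$, for rational $t<t_0$, makes $(X,t\Delta)$ K-semistable \cite{Ber16}. By \cite{Fuj19} this forces
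\[
A_X(G)-t\,\mathrm{ord}_G\Delta\ \ge\ (1-t)\,S(G),
\]
where $S(G)>0$ is the expected vanishing order of $-K_X$ along $G$. The left-hand side tends to $0$ as $t\to t_0$, while the right-hand side does not.
\end{rem}

\end{document}
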